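\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Large deviations for critical clusters\\ of high-dimensional percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
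We study the probability that critical bond percolation on a finite graph with $V$ vertices has an unusually large cluster. On the complete graph, a cluster of size $uV^{2/3}$ has probability roughly $\e^{-u^3/8}$, by a theorem of Pittel. We prove that this law is universal, including the constant $1/8$ and its dependence on the distance from the critical point. It holds in the whole range $1\ll u\ll V^{1/3}$ on the hypercube, on Hamming graphs and on tori of growing dimension. It also holds on every transitive graph that satisfies the triangle condition and a weak spectral condition, with an error in the constant that vanishes with the triangle diagram. In particular, the tail is $\e^{-\Theta(u^3)}$ on tori of large fixed dimension. The proof explores a cluster as a thinned L\'evy process whose jumps are subcritical clusters. It rests on a deterministic inequality, which says that no set of vertices thins the jumps appreciably less than a uniformly spread set does. We also show that in any random graph with independent edges, a volume exponent $\delta$ forces the tail bound $\e^{-cu^{\delta+1}}$.
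\end{abstract}

\noindent{\bf MSC2020 subject classification.} 60K35, 60F10, 05C80, 82B43.

\section{Introduction}

How unlikely is it that a critical random graph contains a cluster much larger than its typical largest cluster $\Cmax$? For the Erd\H{o}s--R\'enyi graph on $n$ vertices with edge probability $(1+\nu n^{-1/3})/n$, the variable $n^{-2/3}|\Cmax|$ has a weak limit $\zeta_\nu$ \cite{Ald}, and Pittel \cite{Pit} proved that
\begin{equation}\label{pittel}
\log\prob(\zeta_\nu>u)=-\tfrac18u(u-2\nu)^2+O(\log u),\qquad u\to\infty.
\end{equation}
For rank-1 random graphs with degree exponent $\tau\in(3,4)$, the critical clusters are described by a thinned L\'evy process \cite{BHL}. A\"id\'ekon, van der Hofstad, Kliem and van Leeuwaarden \cite{AHKL} found the large deviations of this process, and it was deduced in \cite{HKL} that the leading term in \eqref{pittel} becomes $-Iu^{\tau-1}$.

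Both results come from the depletion of points. Explored vertices cannot be found again, and this gives the exploration process a negative drift. The drift can be computed because these graphs have no geometry. On a graph with geometry, the depletion depends on where the explored vertices lie, and a cluster conditioned on a rare event is free to arrange them atypically. It is therefore not clear whether \eqref{pittel} belongs to a universality class or only to an exactly solvable model. We show that it belongs to the class.

Let $\G$ be a finite connected transitive graph with $V$ vertices and degree $m$, and keep each edge independently with probability $p$. Write $\C(x)$ for the cluster of $x$, and define the two-point matrix and the susceptibility by
\[
T_p(x,y)=\prob_p(x\conn y),\qquad \chi(p)=\E_p|\C(x)|.
\]
We always consider a sequence of graphs with $V\to\infty$, and $f\ll g$ means $f/g\to0$. As in the work of Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS1}, the critical point $p_c$ is defined by
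\[
\chi(p_c)=\lambda V^{1/3},
\]
where $\lambda>0$ is a sufficiently small constant. In the graphs considered below, $|\Cmax|$ is of order $V^{2/3}$ at $p_c$. We study all deviations between this scale and the size of the graph, that is,
\begin{equation}\label{regime}
V^{2/3}\ll k\ll V,\qquad p=p_c(1+\vep),\qquad \vep V/k\to\gamma\in(-\infty,\tfrac12).
\end{equation}
Every $p$ in the critical window has $\gamma=0$. At $\gamma=\frac12$, a cluster of size $k$ stops being rare. For the standard examples, our result is as follows.

\begin{Theorem}[Cluster tails on the hypercube and on tori]\label{thm-cube}
Assume \eqref{regime}.\\
{\rm(a)} Let $\G$ be the hypercube $\{0,1\}^d$, any Hamming graph $K_r^d$, or the nearest-neighbor torus $\Z_r^d$ with $d\to\infty$. Then
\[
\prob_p(|\Cmax|\ge k)=\exp\Big\{-(1+o(1))\,\frac k8\Big(\frac kV-2\vep\Big)^2\Big\}.
\]
{\rm(b)} Let $\eta>0$ and $\gamma=0$. Let $\G$ be the nearest-neighbor torus $\Z_r^d$ of fixed dimension $d\ge d_0(\eta)$, or the spread-out torus of fixed dimension $d\ge7$ and fixed range $L\ge L_0(d,\eta)$. Then, for large $r$,
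\[
\e^{-(\frac18+\eta)k^3/V^2}\le\prob_p(|\Cmax|\ge k)\le \e^{-(\frac18-\eta)k^3/V^2}.
\]
In particular, this holds at the critical point $p=p_c(\Z^d)$ of the infinite lattice.
\end{Theorem}

With $k=uV^{2/3}$ and $\vep=\nu V^{-1/3}$, the exponent in part (a) is that of \eqref{pittel}. The proof uses only two properties of the graphs. The first is the triangle condition of \cite{BCHSS1},
\begin{equation}\tag{$\nabla_a$}\label{tri}
T_{p_c}^3(x,y)\le \one_{\{x=y\}}+a\qquad\text{for all }x,y,
\end{equation}
where $T^3$ is a matrix power. The second concerns the spectrum of $T_{p_c}$, whose largest eigenvalue is $\lambda V^{1/3}$:
\begin{equation}\tag{G}\label{gap}
\text{the second largest eigenvalue $\mu$ of $T_{p_c}$ satisfies }\mu\ll V^{1/3}.
\end{equation}
Our main result is the following.

\begin{Theorem}[Universality of the cluster tail]\label{thm-main}
For all $\eta>0$ and $K\ge1$ there is an $a>0$ with the following property. If \eqref{tri} holds, and \eqref{regime} holds with $\gamma\ge-K$, then
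\begin{equation}\label{main-up}
\limsup\frac{V^2}{k^3}\log\prob_p(|\Cmax|\ge k)\le-\frac{(1-2\gamma)^2}{8}+\eta.
\end{equation}
If \eqref{gap} holds as well, then
\begin{equation}\label{main-low}
\liminf\frac{V^2}{k^3}\log\prob_p(|\Cmax|\ge k)\ge-\frac{(1-2\gamma)^2}{8}-\eta.
\end{equation}
\end{Theorem}

The powers $3$ and $\tau-1$ of $u$ have a common origin. Both equal $\delta+1$, where $\delta$ is the exponent for the volume of the cluster of a typical vertex. As an upper bound, this holds without any assumption on the graph.

\begin{Theorem}[The speed $u^{\delta+1}$]\label{thm-speed}
Consider any random graph on $V$ vertices with independent edges, and let $Z_j=\#\{x\colon|\C(x)|>j\}$. For all integers $n,j\ge1$,
\begin{equation}\label{poisson}
\prob(|\Cmax|>2nj)\le\frac1{n!}\Big(\frac{\E Z_j}{j}\Big)^n.
\end{equation}
Consequently, if $\E Z_j\le AVj^{-1/\delta}$ for $1\le j\le V^{\delta/(\delta+1)}$, then there are $c,u_0>0$, depending only on $A$ and $\delta$, such that
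\[
\prob\big(|\Cmax|>uV^{\delta/(\delta+1)}\big)\le\e^{-cu^{\delta+1}}\qquad\text{for all }u\ge u_0.
\]
\end{Theorem}

\subsection{Discussion}

\paragraph{Earlier tail estimates.}
On the complete graph, deviations with $u$ growing with $V$ are treated in \cite{Pit,Puh,Rob}. For percolation on random regular graphs, Nachmias and Peres \cite{NP} proved an upper bound $\e^{-cu^3}$, and De Ambroggio and Roberts \cite{DR} found the constant. In these models the transition probabilities of the exploration process are explicit. For the hypercube and for tori, the bound $O(1/u)$ is in \cite{BCHSS1}, and Hutchcroft's universal tightness theorem \cite{Hut} improves it to $\e^{-cu}$. We know of no better bound in the literature. The scaling limit of the critical cluster sizes is known for the hypercube \cite{BBN} and for high-dimensional tori \cite{BN}. Weak convergence and \eqref{pittel} give the tail when $u\to\infty$ sufficiently slowly, but not at any specified rate.

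\paragraph{Other universality classes.}
Critical rank-1 graphs with $\tau\in(3,4)$ satisfy the hypothesis of Theorem \ref{thm-speed} with $\delta=\tau-2$ \cite{Hof}. The theorem then gives the speed $u^{\tau-1}$ of \cite{AHKL,HKL}. For site percolation on the triangular lattice, where $\delta=91/5$, the corresponding speed was found by Kiss \cite{Kiss} by means of arm events. Theorem \ref{thm-main} shows that the power $\delta+1$ is also attained in high dimensions, where $\delta=2$.

\paragraph{Origin of the methods.}
The main new ingredient is the depletion inequality, Proposition \ref{prop-depl}. We take the tree-graph bounds and the use of the triangle diagram from Aizenman and Newman \cite{AN}. Building critical clusters out of subcritical ones by sprinkling is the approach of \cite{BBN}. Lemma \ref{lem-arm} is the argument of Kozma and Nachmias \cite{KN}. Section \ref{sec-merge} combines Nash's spectral argument with a first-entrance decomposition in the spirit of \cite{DCT}. Related uses of capacity and of reversed Simon--Lieb inequalities on $\Z^d$ appear in \cite{ASS,PS}. Tilting only the edges revealed by an exploration is used in \cite{DM}. The proof of Theorem \ref{thm-speed} splits a spanning tree as in \cite{Hut} and counts disjoint occurrences as in \cite{BKahn}.

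\paragraph{What remains open.}
Our results are logarithmic asymptotics. We do not obtain the polynomial prefactor, which is known in the solvable cases \cite{Pit,HKL}. For a torus of fixed dimension we locate the constant only up to $\eta$. We expect that the limit exists there and differs from $1/8$ by a lattice-dependent amplitude, but we do not prove this.

\section{Overview of results}\label{sec-overview}

The upper bound \eqref{main-up} comes from an exponential supermartingale for an exploration process, described in Section \ref{sec-explo}. The lower bound \eqref{main-low} comes from a change of measure, and Section \ref{sec-tilted} states what we need to know about the tilted measure. We first fix the notation.

\subsection{Notation and basic inequalities}

Give each edge an independent exponential clock of mean $m$, and call the edge open at time $\beta$ if its clock is at most $\beta$. This is percolation with $p=1-\e^{-\beta/m}$, and from now on we index all quantities by $\beta$. Let $\beta_c$ correspond to $p_c$, and put $T_c=T_{\beta_c}$ and $\chi_c=\chi(\beta_c)$. We fix a vertex $o$ and write $\C=\C(o)$. For a set $B$ of vertices, $\C(B)$ is the union of their clusters.

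Let $D(x,y)=\one_{\{x\sim y\}}/m$ and $\ip fg=\sum_xf(x)g(x)$. The matrix $T_\beta$ is positive semidefinite, being the expectation of a sum of matrices $\one_A\one_A^{\mathsf T}$ over clusters $A$. Its row sums and its norm equal $\chi(\beta)$. For a set $U$ of vertices, let $\C^U(x)$ be the cluster of $x$ in $\G\setminus U$, which is empty if $x\in U$. Let $T^U$ be the corresponding two-point matrix, and $\chi^U(x)=\E|\C^U(x)|$.

Except in the proof of Theorem \ref{thm-speed}, we assume \eqref{tri} with $a$ below a small absolute constant. Inequalities are claimed for $V$ sufficiently large. The constants $c$ and $C$, and those in $O(a)$, are absolute. In particular they depend neither on $a$ nor on $\lambda$.

The BK inequality \cite{BK} says that the probability that increasing events occur on disjoint sets of edges is at most the product of their probabilities. It gives the tree-graph bounds \cite{AN}
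\begin{gather}
\prob(x\conn y\conn z)\le\sum_wT(x,w)T(w,y)T(w,z),\label{tree}\\
\E|\C|^n\le(2n-3)!!\,\chi^{2n-1},\qquad \E|\C^U(x)|^2\le\chi^U(x)\chi^2.\label{moments}
\end{gather}
A connection that is destroyed by deleting a set $A$ passes through a vertex of $A$, so BK also gives
\begin{equation}\label{loss}
\chi^U(y)-\chi^{U\cup A}(y)\le\chi\sum_{z\in A}T(y,z).
\end{equation}
Since a closed edge opens at rate $1/m$,
\begin{equation}\label{russo}
\frac{d}{d\beta}\sum_x\chi^U(x)=\sum_{x,y}D(x,y)\,\E\big[|\C^U(x)||\C^U(y)|;\,y\notin\C^U(x)\big].
\end{equation}

\begin{Lemma}[Consequences of the triangle condition]\label{lem-basic}\ \\
{\rm(a)} For $\beta\le\beta_c$, neighbors $x\sim y$ and any $U$,
\begin{align*}
\E\big[|\C^U(y)|;\,y\notin\C^U(x)\big]&\ge\chi^U(y)-a\chi,\\
\E\big[|\C^U(x)||\C^U(y)|;\,y\notin\C^U(x)\big]&\ge\chi^U(x)\chi^U(y)-a\chi^2.
\end{align*}
{\rm(b)} On $[0,\beta_c]$ we have $(1-a)\chi^2\le\chi'\le\chi^2$. Hence, for $\beta\le\beta'\le\beta_c$,
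\begin{equation}\label{inverse}
(1-a)(\beta'-\beta)\le\frac1{\chi(\beta)}-\frac1{\chi(\beta')}\le\beta'-\beta.
\end{equation}
{\rm(c)} If $\beta\le\beta_c$, then $mp\le1+2a$. If $\chi(\beta)\ge1/a$ and $\beta\le\beta_c+a$, then $p=O(a)$, and both $\beta$ and $mp$ equal $1+O(a)$.
\end{Lemma}

\begin{proof}
By \eqref{tree}, $\E[|\C(x)|;\,x\conn z]\le\chi T^2(x,z)$. As $T^2(x,y)\le T^3(x,y)\le a$, this gives the first inequality in (a). Conditioning on $A=\C^U(x)$ shows that the left side of the second one equals $\E[|A|\chi^{U\cup A}(y)]$. By \eqref{loss}, this lies between $\chi^U(x)\chi^U(y)-\chi^2T^3(x,y)$ and $\chi^2$. This proves (a), and (b) follows from \eqref{russo} with $U=\varnothing$.

Taking $\beta=0$ in \eqref{inverse} gives $1-1/\chi(\beta')\le\beta'\le1/(1-a)$ for $\beta'\le\beta_c$. Since $p_c\le T_c^3(x,y)\le a$ for $x\sim y$, it follows that $1/m=O(a)$. Now (c) follows from $\beta(1-\beta/m)\le mp\le\beta$.
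\end{proof}

\subsection{The exploration process and its drift}\label{sec-explo}

Fix $\beta_0\le\min(\beta,\beta_c)$ and put $\rho=\beta-\beta_0$. Percolation at time $\beta$ is distributed as the union of percolation at time $\beta_0$ and an independent set of \emph{sprinkled} edges, each present with probability $q=1-\e^{-\rho/m}\le\rho/m$.

We explore $\C_\beta(B)$ as follows. Let $A_0=\C_{\beta_0}(B)$. At step $t\ge1$, use a fixed rule to choose a vertex $x_t\in A_{t-1}\setminus\{x_1,\dots,x_{t-1}\}$. If there is none, then the exploration ends and $A_{t-1}=\C_\beta(B)$. Otherwise, examine the $m$ neighbors $y$ of $x_t$ one at a time. If $y$ lies outside the current set $A$ and the edge $x_ty$ is sprinkled, add the $\beta_0$-cluster of $y$ to $A$. Given the past, this cluster is distributed as $\C^A_{\beta_0}(y)$. No edge is tested twice. Let $A_t$ be the set obtained after the $m$ examinations.

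If the added clusters were independent copies of $\C_{\beta_0}$, then $|A_t|-t$ would be a random walk. The real jumps are thinned by the explored set, so that $|A_t|-t$ is the analogue of the thinned L\'evy process. With $U_t=\{x_1,\dots,x_t\}$, the mean jump at step $t$ is at most $\rho\chi(\beta_0)e_t$, where
\begin{equation}\label{escape}
e_t=\frac{(D\chi_{\beta_0}^{U_{t-1}})(x_t)}{\chi(\beta_0)}\in[0,1].
\end{equation}
On the complete graph, $e_t\approx1-\chi(\beta_0)t/V$, and this produces the parabolic drift behind \eqref{pittel}. On a general graph we have no control over where the $x_t$ lie. It turns out that none is needed.

\begin{Proposition}[Depletion inequality]\label{prop-depl}
Let $\theta=k/V\le a^{3/2}$ and $\sigma=a^{1/4}$, and let $\beta_0\le\beta_c$ satisfy $\chi(\beta_0)=\sigma/\theta$. For every sequence $x_1,\dots,x_k$ of distinct vertices,
\[
\frac1k\sum_{t=1}^ke_t\le1-\frac\sigma2+C\sigma^2.
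\]
\end{Proposition}

\begin{Proposition}[Upper bound for the explored set]\label{prop-upper}
For every $K\ge1$ there are $a_K,C_K>0$ such that the following holds for $a\le a_K$. Let $V^{2/3}\ll k\ll V$, $\theta=k/V$ and $\beta=\beta_c+\hat\gamma\theta$ with $|\hat\gamma|\le K$. Put $\xi=(\frac12-\hat\gamma)_+$. Then, for all sets $B$ with $|B|\le3/\theta$,
\[
\prob_\beta(|\C(B)|\ge k)\le C_K\exp\big\{-k\theta^2\big(\tfrac12\xi^2-C_Ka^{1/4}\big)\big\}.
\]
\end{Proposition}

These two propositions are proved in Sections \ref{sec-depl} and \ref{sec-upper}.

\subsection{Clusters under the tilted measure}\label{sec-tilted}

To create a cluster of size $k=\theta V$, we raise the parameter to about $\beta_c+\theta/2$, but only on the roughly $mk$ edges that the exploration reveals. This costs $\frac12k\theta^2\xi^2$ in relative entropy, which matches Proposition \ref{prop-upper}. We have to show that this tilt is strong enough.

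\begin{Proposition}[Survival probability]\label{prop-surv}
For all $\eta>0$ and $L\ge1$ there is an $a>0$ such that, under \eqref{tri} and for $V^{-1/3}\ll\vep\ll1$,
\[
\prob_{\beta_c+\vep}(|\C|\ge L\vep^{-2})\ge(2-\eta)\vep.
\]
\end{Proposition}

\begin{Proposition}[The tilt produces one large cluster]\label{prop-one}
For every $\eta>0$ there is an $a>0$ such that, under \eqref{tri} and \eqref{gap} and for $V^{-1/3}\ll\vep\ll1$,
\[
\liminf\,\prob_{\beta_c+\vep}\big(|\Cmax|\ge(2-\eta)\vep V\big)>0.
\]
\end{Proposition}

For the hypercube and several other graphs of growing degree, these two auxiliary statements follow from the work of van der Hofstad and Nachmias \cite{HN}. Their hypotheses exclude tori of fixed dimension, so we give proofs in Sections \ref{sec-surv} and \ref{sec-merge}. The three theorems are proved in Section \ref{sec-final}.

\section{Depletion: proof of Proposition \ref{prop-depl}}\label{sec-depl}

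We measure the effect of deleting a set $U$ by
\[
\Delta(U)=\sum_y\big(\chi-\chi^U(y)\big),
\]
the expected number of ordered pairs $(y,v)$ that are connected in $\G$ but not in $\G\setminus U$. We also put
\[
\Phi(U)=\sum_{x\in U}(D\chi^U)(x)\le|U|\chi.
\]
Pairs with $y\in U$ contribute $|U|\chi$ to $\Delta(U)$. For the other pairs, split an open path from $y$ to $v$ at the edge by which it first enters $U$. By BK,
\begin{equation}\label{entrance}
\Delta(U)\le\chi\big(|U|+mp\,\Phi(U)\big).
\end{equation}
We bound $\Delta(U_k)$ from below in terms of the $e_t$, and from above in terms of $k$ alone.

\begin{Lemma}[Deleting one vertex]\label{lem-one}
Let $\beta\le\beta_c$ with $\chi\ge1/a$. Let $x\notin U$ and $e=(D\chi^U)(x)/\chi$. Then
\[
\Delta(U\cup\{x\})-\Delta(U)\ge\chi^2(e^2-Ca).
\]
\end{Lemma}

\begin{proof}
We work in $\G\setminus U$. For $x'\sim x$, consider the pairs $(y,v)$ for which the edge $xx'$ is open and pivotal for $y\conn v$, with $y$ on the side of $x$. Closing this edge shows that their expected number is
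\begin{equation}\label{pivotal}
\frac p{1-p}\,\E\big[|\C^U(x)||\C^U(x')|;\,x'\notin\C^U(x)\big].
\end{equation}
A self-avoiding path leaves $x$ only once, so a pair is counted for at most one $x'$. Every counted pair is lost when $x$ is deleted. Summing over $x'$ and using Lemma \ref{lem-basic}(a),
\[
\Delta(U\cup\{x\})-\Delta(U)\ge mp\,\big(\chi^U(x)\chi e-a\chi^2\big).
\]
The same count restricted to $y=x$, with the first inequality of Lemma \ref{lem-basic}(a), gives $\chi^U(x)\ge mp\,\chi(e-a)$. The claim follows because $mp=1+O(a)$ and $0\le e\le1$.
\end{proof}

The next lemma improves the bound $\Delta(U)\le(1+Ca)\chi^2|U|$ that follows from \eqref{entrance} by a factor $1+\theta\chi$. This factor is the source of the constant $1/8$.

\begin{Lemma}[Uniform sets are nearly extremal]\label{lem-extremal}
Let $\theta=|U|/V\le a^{3/2}$, and let $\beta_0\le\beta_c$ satisfy $\sqrt a\le\theta\chi(\beta_0)\le\frac14$. Then, at time $\beta_0$,
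\[
\Delta(U)\le(1+C\sqrt a)\,\frac{\chi^2|U|}{1+\theta\chi}.
\]
\end{Lemma}

\begin{proof}
Let $X(\beta)=V^{-1}\sum_y\chi^U_\beta(y)$, so that $\Delta(U)=V(\chi-X)$. Define $\beta_1\le\beta_0$ by $\chi(\beta_1)=\sqrt a/\theta$, which is at least $1/a$. On $[\beta_1,\beta_0]$, inequality \eqref{entrance} gives
\[
\chi-X\le(1+3a)\theta\chi^2,\qquad\text{and hence}\qquad X\ge\chi/2\ge1/(2a).
\]
At time $\beta_1$, where $\theta\chi=\sqrt a$, this yields
\begin{equation}\label{initial}
\frac1X-\frac1\chi=\frac{\chi-X}{X\chi}\le(1+C\sqrt a)\theta.
\end{equation}

We show that the left side hardly increases up to time $\beta_0$. By \eqref{russo} and Lemma \ref{lem-basic}(a),
\[
X'\ge V^{-1}\ip{\chi^U}{D\chi^U}-a\chi^2.
\]
Splitting a path at its first edge gives $\chi^U\le1+mpD\chi^U$ pointwise. By Jensen's inequality, therefore,
\[
mp\,\ip{\chi^U}{D\chi^U}\ge\ip{\chi^U}{\chi^U-1}\ge V(X^2-X).
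\]
So $X'\ge(1-Ca)X^2$ on $[\beta_1,\beta_0]$. As $\chi'\le\chi^2$, we get $(1/X-1/\chi)'\le Ca$. By \eqref{inverse}, $\beta_0-\beta_1\le2\theta/\sqrt a$. Hence \eqref{initial} also holds at time $\beta_0$, with a larger $C$. Calling its right side $\theta'$, we conclude that
\[
\chi-X\le\frac{\theta'\chi^2}{1+\theta'\chi}\le\frac{\theta'\chi^2}{1+\theta\chi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-depl}]
Sum Lemma \ref{lem-one} over $t$, and apply Lemma \ref{lem-extremal} to $U_k$. This gives
\[
\Big(\frac1k\sum_{t=1}^ke_t\Big)^2\le\frac1k\sum_{t=1}^ke_t^2\le\frac{1+C\sqrt a}{1+\sigma}+Ca\le1-\sigma+C\sigma^2.
\]
The claim follows on taking square roots.
\end{proof}

\section{The exponential bound: proof of Proposition \ref{prop-upper}}\label{sec-upper}

In this section constants may depend on $K$. We may assume that $\xi=\frac12-\hat\gamma>0$. Let $\sigma=a^{1/4}$, and choose $\beta_0$ with $\chi:=\chi(\beta_0)=\sigma/\theta$. Since $\chi\ll\chi_c$, we have $\beta_0<\beta_c$. By \eqref{inverse}, $\rho=\beta-\beta_0$ satisfies
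\begin{equation}\label{rhochi}
0<1+\hat\gamma\sigma-o(1)\le\rho\chi\le1+\hat\gamma\sigma+2a.
\end{equation}
We use the tilt $s=\xi\theta/\chi$, for which $s\chi^2=\xi\sigma$ and $s\sigma=\xi\theta^2$. By \eqref{moments},
\begin{equation}\label{remainder}
R:=\E_{\beta_0}\big[\e^{s|\C|}-1-s|\C|\big]\le\sum_{n\ge2}\frac{(2n-3)!!}{n!}s^n\chi^{2n-1}\le s\chi\big(\tfrac12\xi\sigma+C\sigma^2\big).
\end{equation}

Run the exploration of Section \ref{sec-explo}. When a neighbor $y$ of $x_t$ is examined, the current set contains $U_{t-1}$. The function $z\mapsto\e^z-1-z$ increases on $[0,\infty)$. So the conditional exponential moment of the number of added vertices is at most $1+q(s\chi^{U_{t-1}}(y)+R)$. Multiplying over the $m$ neighbors, and writing $\mathcal F_t$ for the history up to step $t$,
\[
\E\big[\e^{s(|A_t|-|A_{t-1}|)}\mid\mathcal F_{t-1}\big]\le\e^{\rho(s\chi e_t+R)}.
\]
Therefore
\[
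M_t=\exp\Big\{s|A_t|-\rho\sum_{i\le t}(s\chi e_i+R)\Big\},
\]
stopped when the exploration ends, is a supermartingale. The variable $|A_0|$ is dominated by a sum of $|B|$ independent copies of $|\C_{\beta_0}|$. Hence $\E M_0\le\e^{2s\chi|B|}\le\e^{6\xi}$.

If $|\C_\beta(B)|\ge k$, then the exploration makes at least $k$ steps and $|A_k|\ge k$. On this event, Proposition \ref{prop-depl}, \eqref{rhochi} and \eqref{remainder} give
\begin{align*}
\log M_k&\ge sk\Big[1-(1+\hat\gamma\sigma+2a)\big(1-\tfrac12\sigma+\tfrac12\xi\sigma+C\sigma^2\big)\Big]\\
&\ge sk\sigma\big(\tfrac12-\hat\gamma-\tfrac12\xi-C\sigma\big)=k\theta^2\xi\big(\tfrac12\xi-C\sigma\big).
\end{align*}
Markov's inequality completes the proof.\qed

\section{Survival: proof of Proposition \ref{prop-surv}}\label{sec-surv}

In this section and the next, $V^{-1/3}\ll\vep\ll1$ and $\beta\in[\beta_c,\beta_c+2\vep]$. We use the magnetization bound of \cite[Theorem 1.7(ii)]{BCHSS1}. It states that, under \eqref{tri} with $a$ small, $\E_p[1-(1-h)^{|\C|}]\le\sqrt{12h}+13m(p-p_c)$ for $p\ge p_c$ and $h\in[0,1]$. Thus, for all $k>0$,
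\begin{equation}\label{magn}
\E_\beta\big[1-(1-h)^{|\C|}\big]\le C(\sqrt h+\vep),\qquad \prob_\beta(|\C|\ge k)\le C(k^{-1/2}+\vep).
\end{equation}
Let $\dist$ be the distance along open paths. An edge that is open at time $\beta$ was already open at time $\beta_0\le\beta$ with probability at least $\beta_0/\beta$, independently over edges. Hence
\begin{equation}\label{short}
\prob_\beta(\dist(x,y)\le r)\le(\beta/\beta_0)^rT_{\beta_0}(x,y).
\end{equation}
Let $\rad\C^U(x)$ be the largest distance from $x$ within $\C^U(x)$, and put
\[
\Gamma(r)=\max_{U,x}\prob_\beta(\rad\C^U(x)\ge r).
\]

\begin{Lemma}[Intrinsic radius]\label{lem-arm}
For all $U$, $x$, $k>0$ and integers $r\ge1$,
\begin{equation}\label{thin}
\prob_\beta\big(\rad\C^U(x)\ge3r,\ |\C^U(x)|\le k\big)\le\frac kr\,\Gamma(r)^2.
\end{equation}
Moreover, $\Gamma(r)\le C\vep$ for $r\ge1/\vep$.
\end{Lemma}

\begin{proof}
Explore the cluster level by level. On the event in \eqref{thin}, there is a first level $j\in[r,2r]$ with between $1$ and $k/r$ vertices. Such a level exists with probability at most $\Gamma(r)$. After the earlier levels are deleted, one of its vertices must have radius at least $r$. This has conditional probability at most $(k/r)\Gamma(r)$, which proves \eqref{thin}.

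Suppose that $r\le1/\vep$ and $r\Gamma(r)\le G$ for some $G\ge1$. Taking $k=G^{-4/3}r^2$ in \eqref{thin} and \eqref{magn} gives $3r\Gamma(3r)\le CG^{2/3}$. This is at most $G$ if $G$ is a large absolute constant. By induction, $\Gamma(r)\le G/r$ for every power of $3$ up to $1/\vep$. The last claim follows because $\Gamma$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-surv}]
Let $\eta<1$, $\beta=\beta_c+\vep$ and $\sigma=\eta/8$. Choose $\beta_0$ with $\chi:=\chi(\beta_0)=\sigma/\vep$, and write $T=T_{\beta_0}$. By \eqref{inverse}, the sprinkling parameters satisfy $1+\sigma-o(1)\le mq\chi\le\rho\chi\le2$. Put $s=(2-\eta/2)\vep/\chi$. By \eqref{moments},
\[
M:=\E_{\beta_0}\big[1-\e^{-s|\C|}\big]\ge s\chi\big(1-\tfrac12s\chi^2\big)=s\chi\big(1-(1-\eta/4)\sigma\big).
\]
It follows that $mqM\ge s$ and $M\ge(2-3\eta/4)\vep$.

Explore $\C=\C_\beta(o)$ one examination at a time. Let $A^{(j)}$ be the current set after $j$ examinations, and let $Y_j=|A^{(j)}|-j/m$. Then $Y_j\ge0$, with equality exactly when the exploration ends. Suppose that the next examination concerns the vertex $y$, and write $A=A^{(j)}$. By \eqref{loss},
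\[
\E_{\beta_0}\big[1-\e^{-s|\C^A(y)|}\big]\ge M-s\chi(T\one_A)(y),
\]
also when $y\in A$. So, given the past, $\e^{-s(Y_{j+1}-Y_j)}$ has expectation at most
\[
\e^{s/m}\big(1-qM+qs\chi(T\one_A)(y)\big)\le1+\frac{4s}m(T\one_A)(y).
\]

Let $F(A)=\ip{\one_A}{DT\one_A}$, which increases with $A$, and let $F_0=\sqrt a/s$. Let $J$ be the first $j$ with $Y_j=0$ or $F(A^{(j)})>F_0$. If $J\ge1$, the terms $m^{-1}(T\one_A)(y)$ for $j<J$ add up to at most $F(A^{(J-1)})\le F(\C)\wedge F_0$. Since $\e^{-sY_j}\le1$ and $\E[1-\e^{-sY_0}]=M$, we obtain
\begin{equation}\label{stopped}
\prob(F(\C)>F_0)\ge\E\big[1-\e^{-sY_J}\big]\ge M-4s\,\E[F(\C)\wedge F_0].
\end{equation}

It remains to relate $F(\C)$ to the size of $\C$. Fix $R\ge1$, let $r=\lceil R/\vep\rceil$ and let $H=\{\rad\C\ge3r\}$. Off $H$, any $x,z\in\C$ are joined to $o$ by three disjoint paths of length at most $3r$ that meet at a branch point $w$. By BK and \eqref{short}, there is a $C_*$, depending only on $R$ and $\eta$, with
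\[
\E[F(\C);H^c]\le C_*\sum_{w,x,z}T(o,w)T(w,x)T(w,z)(DT)(x,z)=C_*\chi\,\frac{\operatorname{tr}(DT^3)}{V}\le C_*a\chi.
\]
Here we used transitivity and then \eqref{tri}. Since $s\chi\le2\vep$, it follows that
\[
\prob(F(\C)>F_0)\le\prob(H)+2C_*\sqrt a\,\vep,\qquad s\,\E[F(\C)\wedge F_0]\le\sqrt a\,\prob(H)+2C_*a\vep.
\]
By \eqref{stopped}, $(1+4\sqrt a)\prob(H)\ge M-10C_*\sqrt a\,\vep$. Finally, Lemma \ref{lem-arm} gives
\[
\prob(|\C|\ge L\vep^{-2})\ge\prob(H)-CL\vep/R.
\]
Choose first $R$ with $CL/R\le\eta/8$, and then $a$ so small that $\prob(H)\ge(2-7\eta/8)\vep$.
\end{proof}

\section{Growth and merging: proof of Proposition \ref{prop-one}}\label{sec-merge}

We show that the clusters found in Proposition \ref{prop-surv} quickly grow to a size of order $\vep V$, and that clusters of this size quickly merge. Both steps require that the clusters are not too concentrated. Define $\beta_-<\beta_c$ by $\chi(\beta_-)=1/\vep$, and put $T_-=T_{\beta_-}$. Fix constants $b\ge1$ and $\kappa\in(0,1)$. We call a set $U$ \emph{sparse} if
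\[
\En(U):=\ip{\one_U}{T_-\one_U}\le b|U|,
\]
and \emph{big} if it is sparse and $|U|\ge\kappa\vep V$.

\begin{Lemma}[Large clusters are sparse]\label{lem-sparse}
For $\beta\in[\beta_c,\beta_c+2\vep]$,
\[
\prob_\beta(|\C|\ge\vep^{-2},\ \C\text{ is not sparse})\le C\vep/b,\qquad\text{and}\qquad\chi(\beta)\le C\vep^2V.
\]
\end{Lemma}

\begin{proof}
Let $r=\lceil1/\vep\rceil$. If $2r<\dist(o,z)<\infty$, then the balls of radius $r$ around $o$ and $z$ are disjoint, and both reach distance $r$. Conditioning on the first ball shows that this has probability at most $\Gamma(r)^2\le C\vep^2$. By \eqref{short}, $\prob_\beta(\dist(o,z)\le2r)\le CT_-(o,z)$. Summing over $z$ gives $\chi(\beta)\le C\vep^2V+C/\vep\le C\vep^2V$.

Now mark the vertices independently with probability $\vep^2$. A cluster of size at least $\vep^{-2}$ contains a mark with probability at least $\frac12$. If $\dist(o,z)\le2r$ and $\C$ contains a mark, then some vertex $w$ on a shortest path from $o$ to $z$ is joined to a mark without using the edges of that path. By BK and \eqref{magn}, we conclude that
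\[
\prob_\beta(o\conn z,\ |\C|\ge\vep^{-2})\le C\vep^2+C\vep\,T_-^2(o,z).
\]
By transitivity,
\[
\E_\beta\Big[\frac{\En(\C)}{|\C|};\,|\C|\ge\vep^{-2}\Big]=\sum_zT_-(o,z)\,\prob_\beta(o\conn z,\ |\C|\ge\vep^{-2})\le C\vep+C\vep\,T_-^3(o,o)\le C\vep.
\]
Markov's inequality gives the first claim.
\end{proof}

\begin{Lemma}[Critical energy of sparse sets]\label{lem-energy}\ \\
{\rm(a)} If $U$ is sparse and $|U|\ge\vep^{-2}$, then $\ip{\one_U}{T_c\one_U}\le Cb|U|(\vep^2|U|)^{1/3}$.\\
{\rm(b)} If \eqref{gap} holds and $U$ is big, then $\ip{\one_U}{T_c\one_U}\le(1+4a)\chi_c|U|^2/V$.
\end{Lemma}

\begin{proof}
Let $\rho=\beta_c-\beta_-\le\vep/(1-a)$. Split a path at its first edge that is not open at time $\beta_-$. By BK, $T_c\le T_-+\rho T_-DT_c$ entrywise. Substituting the transposed inequality into this one,
\[
T_c\le T_-+\rho T_-DT_-+\rho^2T_-DT_cDT_-.
\]
Put $g=DT_-\one_U$. Then $\|g\|_1=|U|/\vep$. Since $T_-$ is positive semidefinite with norm $1/\vep$, we also have $\|g\|_2^2\le\|T_-\one_U\|_2^2\le b|U|/\vep$. Hence
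\begin{equation}\label{resolvent}
\ip{\one_U}{T_c\one_U}\le3b|U|+(1+3a)\vep^2\ip g{T_cg}.
\end{equation}
For every $\ell>0$, the spectral theorem and \eqref{tri} give
\[
\ip g{T_cg}\le\ell\|g\|_2^2+\ell^{-2}\ip g{T_c^3g}\le\ell\|g\|_2^2+2\ell^{-2}\|g\|_1^2.
\]
The choice $\ell=(|U|/\vep)^{1/3}$ proves (a). For (b), use $\ip g{T_cg}\le\chi_c\|g\|_1^2/V+\mu\|g\|_2^2$ instead. The right side of \eqref{resolvent} is then at most
\[
\frac{\chi_c|U|^2}{V}\Big(1+3a+\frac{b(3+2\vep\mu)}{\kappa\vep\chi_c}\Big).
\]
The last term tends to zero, because $\vep\chi_c\to\infty$ and $\mu\ll\chi_c$.
\end{proof}

We turn these energy bounds into lower bounds on connections by a second moment argument. Let $\beta_0\le\beta_c$ with $\chi_0:=\chi(\beta_0)\ge1/a$. Define a probability measure $\bar\prob$ on configurations with a marked connected pair $(y,v)$ by
\[
\bar\E[\,\cdot\,]=\frac1{V\chi_0}\sum_{y,v}\E_{\beta_0}[\,\cdot\,;\,y\conn v].
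\]
Orient the pivotal edges for $y\conn v$ from $y$ to $v$. Let $N_U$ be the number of those that start in $U$, and put $n_U=VN_U/(|U|\chi_0)$. By \eqref{pivotal}, \eqref{russo} and transitivity,
\begin{equation}\label{first}
\bar\E n_U=\frac{mp}{1-p}\,\frac{\chi'(\beta_0)}{\chi_0^2}=1+O(a).
\end{equation}
The starting points of pivotal edges are distinct and lie on one self-avoiding path. Any two of them occur in one of two orders, so BK gives
\begin{equation}\label{second}
\bar\E n_U^2\le\frac{2V}{\chi_0|U|^2}\ip{\one_U}{T_{\beta_0}\one_U}.
\end{equation}
If $N_U>0$, then deleting $U$ destroys the connection. Hence $\Delta(U)\ge V\chi_0\bar\prob(n_U>0)$. By the Cauchy--Schwarz inequality and \eqref{entrance},
\begin{equation}\label{flux}
|U|+2\Phi_{\beta_0}(U)\ge\frac{\chi_0|U|^2}{3\ip{\one_U}{T_c\one_U}}.
\end{equation}

\begin{Lemma}[Intermediate sizes are short-lived]\label{lem-medium}
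For $L\ge1$,
\[
\int_{\beta_c}^{\beta_c+2\vep}\prob_\beta\big(L\vep^{-2}\le|\C|<\kappa\vep V,\ \C\text{ is sparse}\big)\,d\beta\le Cb\vep^2\big(L^{-1/6}+\kappa^{1/3}/\lambda\big).
\]
\end{Lemma}

\begin{proof}
Let $L\vep^{-2}\le k\le\kappa\vep V$, and choose $\beta_0$ with $\chi_0=\min(\sqrt k,\chi_c)$. Put
\[
w_k=\frac{\chi_0}{(\vep^2k)^{1/3}}=\frac1\vep\min\big\{(\vep^2k)^{1/6},\ \lambda(\vep V/k)^{1/3}\big\}.
\]
This tends to infinity uniformly in $k$. So \eqref{flux} and Lemma \ref{lem-energy}(a) give $\Phi_{\beta_0}(U)\ge ckw_k/b$ for every sparse $U$ with $k\le|U|<2k$.

Let $f(\beta)=\E_\beta[(\min(|\C|,3k)-k)_+]$. By \eqref{magn}, $0\le f\le Ck\vep$. Suppose that $\C=U$ at time $\beta$, with $k\le|U|<2k$. Each edge $xy$ with $x\in U$ and $y\notin U$ opens at rate $1/m$. When it does, the variable in the definition of $f$ increases by at least $|\C^U_\beta(y)|\wedge k$. Using $z\wedge k\ge z-z^2/(4k)$, \eqref{moments} and $\chi_0^2\le k$,
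\[
\E\big[|\C^U_\beta(y)|\wedge k\big]\ge\E\big[|\C^U_{\beta_0}(y)|\wedge k\big]\ge\tfrac34\chi^U_{\beta_0}(y).
\]
Therefore
\[
f'(\beta)\ge\tfrac34\E_\beta\big[\Phi_{\beta_0}(\C);\,k\le|\C|<2k\big]\ge\frac{ckw_k}b\,\prob_\beta(k\le|\C|<2k,\ \C\text{ is sparse}).
\]
So the integral of the last probability is at most $Cb\vep/w_k$. Summing over $k=2^iL\vep^{-2}\le\kappa\vep V$ proves the lemma.
\end{proof}

\begin{Lemma}[Connections between big sets]\label{lem-cond}
Assume \eqref{gap}. If $U$ and $U'$ are disjoint and each contains a big set, then
\[
W(U,U'):=\ip{\one_U}{D\one_{U'}}+\ip{\one_U}{DT_c^{U\cup U'}D\one_{U'}}\ge\frac V{30\chi_c}.
\]
\end{Lemma}

\begin{proof}
Take $\beta_0=\beta_c$, and let $n=n_\G$ be the total number of pivotal edges divided by $\chi_c$. By \eqref{second}, $\bar\E n^2\le2$. We first show that this is nearly an equality.

Let $t=\sqrt a$, and delete each open edge independently with probability $t/\chi_c$. The result is percolation at a time $\tilde\beta$ with $\beta_c-\tilde\beta\le(1+Ca)t/\chi_c$. A pair stays connected only if all its pivotal edges survive. By \eqref{inverse} and \eqref{first},
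\[
\frac1{1+(1+Ca)t}\le\frac{\chi(\tilde\beta)}{\chi_c}\le\bar\E\e^{-tn}\le1-t+Cat+\tfrac12t^2\,\bar\E n^2.
\]
The left side is at least $1-t+t^2-t^3-Cat$. Hence $\bar\E n^2\ge2-C\sqrt a$.

Let $S$ be a big set. By transitivity, $\bar\E[n_Sn]=\bar\E n^2$. By \eqref{second} and Lemma \ref{lem-energy}(b),
\[
\bar\E(n_S-n)^2=\bar\E n_S^2-\bar\E n^2\le C\sqrt a.
\]
It follows that $\bar\prob(n_S=0,\ n\ge\frac12)\le C\sqrt a$. On the other hand, $\bar\prob(n\ge\frac12)\ge(\bar\E n-\frac12)^2/\bar\E n^2\ge\frac19$. Applying this to big subsets of $U$ and of $U'$, we get
\[
\bar\prob(N_U>0,\ N_{U'}>0)\ge\tfrac1{10}.
\]
On this event, a self-avoiding open path from $y$ to $v$ visits both sets. It therefore contains a segment that runs from one set to the other and has no interior vertex in $U\cup U'$. By BK and $mp\le1+2a$, we obtain $V\chi_c/10\le3\chi_c^2W(U,U')$.
\end{proof}

\begin{Lemma}[Big clusters merge]\label{lem-merge}
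Assume \eqref{gap}, fix $\eta>0$, and let $\beta_c\le\beta_1\le\beta_c+(2-\eta)\vep$. With probability tending to one, all clusters that are big at time $\beta_1$ lie in a single cluster at time $\beta_1+\eta\vep$.
\end{Lemma}

\begin{proof}
Fix vertices $x,x'$. For $\beta\ge\beta_1$, let $E_\beta$ be the event that $\C_{\beta_1}(x)$ and $\C_{\beta_1}(x')$ are big and that $x'\notin\C_\beta(x)$. Put $h(\beta)=\prob(E_\beta)$. By BK and \eqref{magn}, $h(\beta_1)\le C\vep^2$. For $\beta_1\le\beta'\le\beta$, write $U=\C_\beta(x)$ and $U'=\C_{\beta'}(x')$, and define
\[
Q(\beta,\beta')=\E\big[\ip{\one_U}{D\one_{U'}};\,E_\beta\big].
\]
The two clusters merge when an edge between them opens, so $-h'(\beta)=Q(\beta,\beta)$.

Next we differentiate in $\beta'$. Condition on $U$, with $x'\notin U$, and on the clocks of the edges that touch $U$. The clocks in $\G\setminus U$ remain independent with their original law, and $U'=\C^U_{\beta'}(x')$. Each edge from $U'$ to a vertex $y\notin U\cup U'$ opens at rate $1/m$, and then adds to $U'$ a cluster distributed as $\C^{U\cup U'}_{\beta'}(y)$. Hence
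\[
\frac{\partial}{\partial\beta'}Q(\beta,\beta')=\E\big[\ip{\one_U}{DT^{U\cup U'}_{\beta'}D\one_{U'}};\,E_\beta\big]\ge0.
\]
Since $\beta'\ge\beta_c$, Lemma \ref{lem-cond} gives $Q+\partial Q/\partial\beta'\ge h(\beta)V/(30\chi_c)$. Integrating over $\beta'\in[\beta_1,\beta]$,
\[
-2h'(\beta)=2Q(\beta,\beta)\ge(\beta-\beta_1)h(\beta)\frac V{30\chi_c}.
\]
Therefore
\[
h(\beta_1+\eta\vep)\le C\vep^2\exp\{-\eta^2\vep^2V/(120\chi_c)\}=o(\vep^2),
\]
uniformly in $x$ and $x'$. If two big clusters fail to merge, then $E_{\beta_1+\eta\vep}$ occurs for at least $(\kappa\vep V)^2$ pairs $(x,x')$. By Markov's inequality, this has probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-one}]
Let $\eta<\frac12$. Choose $b$ so that the first bound in Lemma \ref{lem-sparse} is at most $\eta\vep$. Then choose $L$, depending only on $\eta$, and $\kappa$, depending on $\eta$ and $\lambda$, so that the bound in Lemma \ref{lem-medium} is at most $\eta^2\vep^2$. Take $a$ from Proposition \ref{prop-surv} for these $\eta$ and $L$. Note that $a$ depends only on $\eta$.

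There is a time $\beta_1\in[\beta_c+\vep,\beta_c+(1+\eta)\vep]$ at which the integrand in Lemma \ref{lem-medium} is at most $\eta\vep$. Let $Z$ be the number of vertices whose cluster is big at time $\beta_1$. By Proposition \ref{prop-surv} and Lemma \ref{lem-sparse},
\[
\E Z\ge(2-3\eta)\vep V.
\]
Separating pairs in different clusters from pairs in the same cluster,
\[
\E Z^2\le V^2\,\prob_{\beta_1}(|\C|\ge\vep^{-2})^2+V\chi(\beta_1)\le C\vep^2V^2.
\]
By the Paley--Zygmund inequality, $\prob(Z\ge(2-4\eta)\vep V)\ge c\eta^2$. Lemma \ref{lem-merge} now gives
\[
\liminf\,\prob_{\beta_c+(1+2\eta)\vep}\big(|\Cmax|\ge(2-4\eta)\vep V\big)\ge c\eta^2.
\]
This is the claim, after renaming $\vep$ and $\eta$.
\end{proof}

\section{Large deviations: proof of Theorems \ref{thm-cube}, \ref{thm-main} and \ref{thm-speed}}\label{sec-final}

\paragraph{Proof of Theorem \ref{thm-main}.}
Put $\theta=k/V$, so that $k\theta^2=k^3/V^2\to\infty$. By Lemma \ref{lem-basic}(c), $p=p_c(1+\vep)$ corresponds to the time $\beta=\beta_c+\hat\gamma\theta$ with $\hat\gamma=(1+O(a))\gamma+o(1)$. Let $B$ consist of $\lceil1/\theta\rceil$ independent uniform vertices. It meets any given set of $k$ vertices with probability at least $\frac12$. Hence
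\[
\prob_\beta(|\Cmax|\ge k)\le2\,\prob_\beta(|\C(B)|\ge k).
\]
Since $\frac12(\frac12-\gamma)^2=(1-2\gamma)^2/8$, the upper bound \eqref{main-up} follows from Proposition \ref{prop-upper}, applied with $2K$.

For the lower bound, fix $\iota\in(0,\frac14)$, and put
\[
\beta'=\beta_c+(\tfrac12+\iota)\theta,\qquad k'=\lceil(1+4\iota)k\rceil.
\]
Let $a$ be small in terms of $\iota$. By Proposition \ref{prop-one}, $\prob_{\beta'}(|\Cmax|\ge k)$ is bounded away from zero. Proposition \ref{prop-upper}, applied to $k'$ and $\beta'$, has $\xi\ge\iota/2$ and gives $\prob_{\beta'}(|\C(B)|\ge k')\to0$. So there are a constant $c_0>0$ and a deterministic set $B$ such that the event
\[
\mathcal A=\big\{|\C(B)|<k',\ \text{and }|\C(x)|\ge k\text{ for some }x\in B\big\}
\]
satisfies $\prob_{\beta'}(\mathcal A)\ge2c_0$.

Reveal the edges that touch $\C(B)$ one at a time, by a fixed rule, and stop after $N=mk'$ edges. If the exploration ends earlier, append independent Bernoulli variables with the same parameter. The $N$ outcomes are i.i.d., and they determine whether $\mathcal A$ occurs. Let $S$ be their sum, and let $p'$ be the edge probability at time $\beta'$. The logarithm of the likelihood ratio of $p'$ against $p$ is
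\[
N\,H(p'|p)+(S-Np')\log\frac{p'(1-p)}{p(1-p')},
\]
where $H$ is the relative entropy of Bernoulli laws. By Chebyshev's inequality, $|S-Np'|\le(Np'/c_0)^{1/2}$ outside an event of $\prob_{\beta'}$-probability at most $c_0$. The second term is then of order at most $\theta\sqrt k=o(k\theta^2)$. Since $p'/p\to1$, Lemma \ref{lem-basic}(c) gives
\[
m\,H(p'|p)=(1+o(1))\frac{m(p'-p)^2}{2p(1-p)}=(1+O(a))\frac{(\beta'-\beta)^2}2.
\]
We conclude that
\[
\prob_\beta(|\Cmax|\ge k)\ge\prob_\beta(\mathcal A)\ge c_0\exp\Big\{-k\theta^2\Big(\tfrac12(1+4\iota)(1+Ca)(\tfrac12+\iota-\hat\gamma)^2+o(1)\Big)\Big\}.
\]
Choosing first $\iota$ and then $a$ small, in terms of $\eta$ and $K$, proves \eqref{main-low}.\qed

\paragraph{Proof of Theorem \ref{thm-cube}.}
We use two results of \cite{BCHSS2}. They hold for all the graphs in the theorem when $m$ is large and $\lambda$ is small. The first \cite[Proposition 1.2 and Theorem 1.3]{BCHSS2} is that \eqref{tri} holds with $a=C'/m+10\lambda^3$. Here $C'$ is absolute, except that it depends on $d$ for the spread-out torus. The second is the infrared bound \cite[Section 6]{BCHSS2}: the Fourier transforms satisfy
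\[
\hat T_c(\omega)\le\frac{C}{1-\hat D(\omega)}\qquad\text{for }\omega\ne0.
\]
Thus $\mu\le Cd$ for Hamming graphs, including the hypercube, $\mu\le Cdr^2$ for nearest-neighbor tori, and $\mu=O(r^2)$ for spread-out tori. Since $V=r^d$, and $d\ge7$ for the tori, \eqref{gap} holds in each case.

By \eqref{inverse}, replacing $\lambda$ by a smaller constant multiplies $p_c$ by $1+O(V^{-1/3})$. This does not change $\gamma$ in \eqref{regime}. So, for any given $a>0$, we may assume \eqref{tri} as soon as $m\ge2C'/a$. In part (a) we have $m\to\infty$, and Theorem \ref{thm-main} applies for every $\eta>0$. In part (b) it applies with $\eta/2$ once $d$ or $L$ is large. The last assertion holds because $p_c(\Z^d)=p_c+O(V^{-1/3})$ for these tori \cite{HH}.\qed

\paragraph{Proof of Theorem \ref{thm-speed}.}
In a rooted tree with at least $j$ edges, choose a vertex that has at least $j$ edges below it, while each of its children has fewer. Each branch at this vertex has at most $j$ edges. So some union of these branches is a subtree with between $j$ and $2j-1$ edges, and removing it leaves a rooted tree.

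If $|\Cmax|>2nj$, we can repeat this $n$ times on a spanning tree of $\Cmax$. We obtain $n$ edge-disjoint subtrees with at least $j$ edges each. Let $W_i$ be the set of lower endpoints of the edges of the $i$th subtree. These sets are disjoint, and $|W_i|\ge j$. Picking one vertex from each set, in any order, gives at least $n!\,j^n$ tuples $(v_1,\dots,v_n)$ for which the events $\{|\C(v_i)|>j\}$ occur disjointly. By BK, the expected number of such tuples is at most $(\E Z_j)^n$. This proves \eqref{poisson}.

For the second claim, we may assume that $A\ge1$ and $k:=uV^{\delta/(\delta+1)}\le V$. Let $j=\lceil(32AV/k)^\delta\rceil$ and $n=\lfloor k/(2j)\rfloor$. For $u\ge u_0$,
\[
j\le2(32A/u)^\delta V^{\delta/(\delta+1)}\le V^{\delta/(\delta+1)},\qquad n\ge\frac k{4j}\ge\frac{u^{\delta+1}}{8(32A)^\delta},\qquad\E Z_j\le\frac k{32}.
\]
The right side of \eqref{poisson} is therefore at most $(\e\,\E Z_j/(nj))^n\le(\e/8)^n\le\e^{-n}$.\qed

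\end{document}
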